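# The weight functions for which Macdonald's orthogonality theorem holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be an irreducible root system, and let $\Delta$ be a Weyl group invariant weight function on the associated torus, with $\Delta$ and $\log\Delta$ integrable. We ask when the invariant Laurent polynomials have a $\Delta$-orthogonal basis that is triangular for the dominance order. For every $R$ we show that $\Delta$ must be a product over the roots. For simply laced $R$ we find all such $\Delta$. In rank at least three they are Macdonald's weight functions with real $q,t$, together with their limits at roots of unity. In type $A_2$ there is exactly one further two-parameter family.

## Introduction

Orthogonalizing the orbit sums $m_\lambda$ of a root system along the dominance order gives polynomials $P_\lambda$, and $P_\lambda$ is orthogonal to $P_\mu$ whenever $\lambda$ and $\mu$ are distinct and comparable. The main theorem of Macdonald's paper [11, (4.1)] says that for his weight function $\Delta(q,t)$ they are orthogonal for incomparable weights too. Our subject is the exact range of that theorem.

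We assume only that $\Delta$ and $\log\Delta$ are integrable. In particular, we assume neither smoothness nor a product form. For simply laced $R$ of rank at least two, we prove that the theorem holds if and only if $\Delta$ is proportional to $\prod_{\alpha>0}|D(e^\alpha)|^2$, where $D(x)$ is one of the following:

(i) $(x;q)_\infty/(tx;q)_\infty$. This is Macdonald's case, with negative $q$ and $t$ allowed.

(ii) $(1-x)^\varepsilon(1-x^d)^k$, where $\varepsilon$ is $0$ or $1$. For $d=1$ this gives the Jacobi polynomials of Heckman and Opdam [7]. In general it arises from (i) as $q$ tends to a root of unity. Such limits were studied in rank one in [1], and in type $A$ by Uglov [15].

(iii) $(1-x)/(1-t_1x)(1-t_2x)$, in type $A_2$ only. Here orthogonality was known when one of the two weights is regular [4].

The known extensions of Macdonald's theorem, such as Koornwinder's [10], give sufficient conditions on $\Delta$, and we know of no earlier converse. The closest works are these. Kerov [9] considered symmetric functions in infinitely many variables, with scalar products diagonal in the power sums, and singled out Macdonald's by the shape of the Pieri rule. Ruijsenaars [12] and van Diejen [3] found the asymptotics of $P_\lambda$ for smooth weight functions in product form. Van Diejen, de la Maza and Ryom-Hansen [4] treated rational weight functions, and observed by computer that orthogonality can fail.

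In Section 2 we adapt the method of [12, 3] to prove, for every root system, that $\Delta$ is a product over the roots and that the problem descends to parabolic subsystems. The main result is Theorem (3.1), and its existence half is proved in Section 4. The converse occupies Sections 5–10. We linearize the recurrence relations of type $A_2$ at infinity and deduce a Pearson equation for $D$. This equation has one parameter too many, which is eliminated in Section 8. Sections 9 and 10 treat two degenerate cases. We do not obtain the full classification when $R$ has two root lengths, and Section 11 says what is proved in that case.

## §1

Let $R$ be an irreducible root system, not necessarily reduced, with Weyl group $W$, positive roots $R^+$, root lattice $Q$, weight lattice $P$ and dominant weights $P^{++}$. Write $\lambda\ge\mu$ if $\lambda-\mu$ is a sum of positive roots. We regard the elements of $A=\mathbb C[P]$ as functions on the torus $T=\operatorname{Hom}(P,S^1)$. The orbit sums $m_\lambda$ $(\lambda\in P^{++})$ form a basis of $A^W$. Integrals over tori are taken for normalized Haar measure. The *spectrum* of a function is the support of its Fourier transform.

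A *weight function* is a $W$-invariant function $\Delta\ge0$ on $T$ such that $\Delta$ and $\log\Delta$ are integrable. Put
$$\langle f,g\rangle=|W|^{-1}\int_Tf\bar g\,\Delta .$$
For $\lambda\in P^{++}$ there is a unique
$$P_\lambda=m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu \tag{1.1}$$
orthogonal to all $m_\mu$ with $\mu<\lambda$. We say that $\Delta$ has *property* (M) if the $P_\lambda$ are pairwise orthogonal.

Equivalently, $\langle P_\lambda,m_\mu\rangle=0$ whenever $\mu\not\ge\lambda$. Equivalently again, for all incomparable $\lambda,\mu$,
$$\det\big(\langle m_\nu,m_{\nu'}\rangle\big)=0, \tag{1.2}$$
where the rows are indexed by the $\nu\le\lambda$, and the columns by the $\nu'<\lambda$ together with $\nu'=\mu$.

We use the standard facts about outer functions and the Smirnov class [5], and we write $(x;q)_\infty=\prod_{i\ge0}(1-q^ix)$.

## §2

Let $\xi:P\to\mathbb Z$ be a nonzero homomorphism that is $\ge0$ on $R^+$, and call $\xi(\nu)$ the *level* of $e^\nu$. The roots of level $0$ form a subsystem $R_\xi$, with Weyl group $W_\xi$. The circle acts on $T$ by $e^\nu(\zeta x)=\zeta^{\xi(\nu)}e^\nu(x)$. Factorizing $\Delta$ on each orbit, we obtain
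$$\Delta=\Delta_\xi|C|^2 .$$
Here $\log\Delta_\xi$ is the average of $\log\Delta$ over the orbit, and $\zeta\mapsto C(\zeta x)$ is, for almost all $x$, an outer function in $H^2$ with value $1$ at $0$. Both $\Delta_\xi$ and $C$ are $W_\xi$-invariant, and $\Delta_\xi$ is integrable by Jensen's inequality.

Put $\langle f,g\rangle_\xi=|W_\xi|^{-1}\int f\bar g\Delta_\xi$. For $R_\xi$-dominant $\lambda\in P$, define $P^\xi_\lambda\in A^{W_\xi}$ as in (1.1), using $R_\xi$ and $\Delta_\xi$. For $f\in A^{W_\xi}$ let
$$\Phi f=\sum_{w\in W/W_\xi}w(f/\bar C)\in L^2(\Delta).$$
Then
$$\langle u,\Phi f\rangle=\langle u\bar C,f\rangle_\xi\qquad(u\in A^W). \tag{2.1}$$
In particular, suppose that $f$ is homogeneous of level $k$ and that $u$ has no terms of higher level. Then (2.1) equals $\langle u_k,f\rangle_\xi$, where $u_k$ is the part of $u$ of level $k$.

**Proposition (2.2).** *Suppose that $\Delta$ has property* (M). *Let $\eta\in P$ be orthogonal to $R_\xi$, and let $\langle\eta,\alpha^\vee\rangle\to\infty$ for each simple root $\alpha\notin R_\xi$. Then for all $u\in A^W$*
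$$\langle uP_{\lambda+\eta},P_{\mu+\eta}\rangle\to\langle uP^\xi_\lambda,P^\xi_\mu\rangle_\xi .$$
*In particular, the $P^\xi_\lambda$ are pairwise orthogonal.*

*Proof.* First, $1/\bar C-1$ lies in the closed span in $L^2(\Delta)$ of the $e^\nu$ of negative level. Indeed, let $F$ be orthogonal to these $e^\nu$. On almost every orbit $F\Delta\in H^1$. So $F\bar C=F\Delta/\Delta_\xi C$ lies in the Smirnov class and in $L^2$, hence in $H^2$. Therefore
$$\int F\,\overline{(1/\bar C-1)}\,\Delta=\int F\bar C(1-C)\Delta_\xi=0 .$$
Averaging over $W_\xi$, we see that $1/\bar C$ is a limit in $L^2(\Delta)$ of elements $g\in A^{W_\xi}$ of the form $1+$ terms of negative level.

Next, for $W_\xi$-invariant $F,F'\in L^2(\Delta)$, the Riemann–Lebesgue lemma gives
$$\Big\langle\sum_{w\in W/W_\xi}w(e^\eta F),\sum_{w\in W/W_\xi}w(e^\eta F')\Big\rangle\to|W_\xi|^{-1}\int F\bar F'\Delta. \tag{2.3}$$
For large $\eta$, the sum $\sum_w w(e^\eta P^\xi_\lambda g)$ is $m_{\lambda+\eta}$ plus a combination of $m_\mu$ with $\mu\not\ge\lambda+\eta$. By (M), its norm is at least $\|P_{\lambda+\eta}\|$. Letting $\eta\to\infty$ and then $g\to1/\bar C$, we get $\limsup\|P_{\lambda+\eta}\|\le\|P^\xi_\lambda\|_\xi$.

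Now put $F_\eta=\Phi(e^\eta P_\lambda^\xi)$. Then $\|F_\eta\|\to\|P^\xi_\lambda\|_\xi$ by (2.3), and $\langle P_{\lambda+\eta},F_\eta\rangle=\|P^\xi_\lambda\|_\xi^2$ by (2.1). Hence $\|P_{\lambda+\eta}-F_\eta\|\to0$. Since $u\Phi f=\Phi(uf)$, the proposition follows from (2.3). ∎

**Theorem (2.4).** *For any $R$, a weight function with property* (M) *is proportional to $\prod_\alpha\omega_\alpha(e^\alpha)$, the product being over the indivisible positive roots. Here $\omega_\alpha$ is an integrable function on the circle, depending only on the orbit of $\alpha$, with $\omega_\alpha(x)=\omega_\alpha(x^{-1})$ and $\int\log\omega_\alpha=0$. For any subsystem generated by simple roots, the corresponding partial product has property* (M).

*Proof.* Let $\xi$ be positive on all simple roots. Then $P^\xi_\lambda=e^\lambda$, so (2.2) shows that $\Delta_\xi$ is constant. Thus the spectrum of $\log\Delta$ contains no $\nu\ne0$ with $\xi(\nu)=0$. If $\nu$ has coordinates of both signs in the basis of simple roots, some such $\xi$ vanishes on it. Hence, for $\nu\neq0$ in the spectrum, each element of $W\nu$ has all its coordinates $\ge0$ or all $\le0$.

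Both kinds occur, since the orbit sums to zero. So some simple reflection carries an element $\nu'$ of the first kind to one of the second. It changes only one coordinate, and therefore $\nu'$ is proportional to a simple root.

Also, (M) gives $\langle m_\lambda,1\rangle=0$ for $\lambda\notin Q$. So $\Delta$, and with it $\log\Delta$, has spectrum in $Q$. Hence the spectrum of $\log\Delta$ lies in $\bigcup_\alpha\mathbb Z\alpha$, which gives the product formula. The partial products are, up to a constant, the functions $\Delta_\xi$. They are therefore integrable, and they have property (M) by (2.2). ∎

The use of half-spaces to constrain the spectrum of $\log\Delta$ is in the spirit of Helson and Lowdenslager [8].

## §3

If $R$ is simply laced, the $\omega_\alpha$ are all equal to one function $\omega=|D|^2$. Here $D$ is outer in the unit disc, has real Taylor coefficients, and satisfies $D(0)=1$. In rank one every weight function has property (M). In higher rank the answer is as follows.

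**Theorem (3.1).** *Let $R$ be simply laced and irreducible, of rank at least two. A weight function $\Delta$ has property* (M) *if and only if it is proportional to $\prod_{\alpha\in R^+}|D(e^\alpha)|^2$, where one of the following holds:*

(i) *$D(x)=(x;q)_\infty/(tx;q)_\infty$, with $-1<q<1$ and $-1<t\le1$;*

(ii) *$D(x)=(1-x)^\varepsilon(1-x^d)^k$, with $\varepsilon\in\{0,1\}$, $d$ a positive integer and $k$ real;*

(iii) *$R$ is of type $A_2$ and $D(x)=(1-x)/\varphi(x)$. Here $\varphi$ is a real polynomial of degree at most $2$, with $\varphi(0)=1$, which has no zeros in $|x|\le1$ except possibly a simple zero at $1$.*

In (ii), every $k$ for which $\Delta$ is integrable is allowed, and in particular every $k\ge0$. The necessity of the condition will follow from two propositions.

**Proposition (3.2).** *If $R$ is of type $A_2$ and $\Delta$ has property* (M), *then $D$ is as in* (i), (ii) *or* (iii).

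**Proposition (3.3).** *If $R$ is of type $A_3$ and $D=(1-x)/\varphi$, with $\varphi$ as in* (iii) *and of degree exactly $2$, then $\Delta$ does not have property* (M).

Indeed, the Dynkin diagram of $R$ contains $A_2$, and it contains $A_3$ when the rank is at least three. So (2.4) applies. If $\deg\varphi\le1$, then (iii) is the case $q=0$ of (i).

In type $A_2$ we shall take $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3)\in\mathbb Z^3$, and regard $P_\lambda$ as a symmetric Laurent polynomial in $x_1,x_2,x_3$, homogeneous of degree $|\lambda|=\sum\lambda_i$. Then $\mu\le\lambda$ means that $|\mu|=|\lambda|$, $\mu_1\le\lambda_1$ and $\mu_3\ge\lambda_3$. For $\xi(\lambda)=\lambda_1+\lambda_2-2\lambda_3$ we have
$$\Delta_\xi=\omega(x_1/x_2),\qquad \bar C=D(x_3/x_1)D(x_3/x_2). \tag{3.4}$$
Similar conventions apply in type $A_3$.

## §4

We first prove that the weight functions listed in (3.1) have property (M). Write $\Delta=\prod_{\alpha\in R}D(e^\alpha)$.

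(i) By Macdonald's theorem [11, (4.1)], the determinants (1.2) vanish for generic $0<q,t<1$. They are holomorphic in $|q|,|t|<1$, so they vanish identically there. When $t=1$ we have $\Delta=1$.

(ii) Let $k\in\mathbb N$, and take $t=q^{\varepsilon+dk}$ in (i). Then $D=\prod_{i<\varepsilon+dk}(1-q^ix)$, and the determinants are polynomials in $q$ which vanish identically. When $q$ is a primitive $d$th root of unity, $D$ becomes $(1-x)^\varepsilon(1-x^d)^k$.

Now let $k$ vary, and divide $\Delta$ by $4^{k|R^+|}$. The determinants are then bounded holomorphic functions in $\operatorname{Re}k>0$ which vanish at the positive integers, so they are zero. By analytic continuation, and dominated convergence at an endpoint, they vanish for all real $k$ for which $\Delta$ is integrable.

(iii) We use a parabolic form of the argument of [11, §10] and [4]. With $\xi$ as in (3.4), let $F=\Phi P_\lambda^\xi$. This is a sum of three terms, of which one is
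$$P^\xi_\lambda\,\frac{\varphi(x_3/x_1)\,\varphi(x_3/x_2)}{(1-x_3/x_1)(1-x_3/x_2)} .$$
The poles cancel by symmetry, so $F$ is a Laurent polynomial. Letting $x_3$ tend to $\infty$ and to $0$, we see that its exponents lie between $\min(\lambda_3,\lambda_2-1)$ and $\max(\lambda_1,\lambda_3+2)$. So if $\lambda_2>\lambda_3$ and $\lambda_1-\lambda_3\ge2$, then $F$ is a combination of the $m_\mu$ with $\mu\le\lambda$.

By (2.1), $\langle m_\lambda,F\rangle\ne0$. Also $\langle m_\mu,F\rangle=0$ if $\mu_3>\lambda_3$ or $\mu_1<\lambda_1$, since in $m_\mu\bar C$ the exponents of $x_3$ are $\ge\mu_3$ and those of $x_1,x_2$ are $\le\mu_1$. Hence $F$ is a nonzero multiple of $P_\lambda$, and $P_\lambda$ is orthogonal to all $m_\mu$ with $\mu\not\ge\lambda$.

By complex conjugation the same holds if $\lambda_1>\lambda_2$ and $\lambda_1-\lambda_3\ge2$. If $\lambda_1-\lambda_3\le1$, then $\lambda$ is the least dominant weight of its degree, and there is nothing to prove.

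## §5

Until the end of §9, $R$ is of type $A_2$ and $\Delta=\prod_{i<j}\omega(x_i/x_j)$ has property (M).

Put $m=\lambda_1-\lambda_2$, $n=\lambda_2-\lambda_3$ and $N=m+n$. Write $P_{m,n}$ for $P_\lambda$, suppressing powers of $x_1x_2x_3$, and put $h_{m,n}=\|P_{m,n}\|^2$. The coefficients of $P_{m,n}$ are real, and $\bar P_{m,n}=P_{n,m}$.

Let $X=x_1+x_2+x_3$. If $\langle XP_\lambda,P_\mu\rangle=\langle P_\lambda,\bar XP_\mu\rangle\neq0$, then by (M) both $\mu_1-\lambda_1$ and $\mu_3-\lambda_3$ lie in $\{0,1\}$ (compare [3, §3.3]). Hence
$$\begin{aligned}
XP_{m,n}&=P_{m+1,n}+b_{m,n}P_{m-1,n+1}+c_{n,m}P_{m+2,n-2}+\frac{h_{m,n}}{h_{m,n-1}}P_{m,n-1},\\
\bar XP_{m,n}&=P_{m,n+1}+c_{m,n}P_{m-2,n+2}+b_{n,m}P_{m+1,n-1}+\frac{h_{m,n}}{h_{m-1,n}}P_{m-1,n}.
\end{aligned}\tag{5.1}$$
Terms with a negative index are omitted, and their coefficients are taken to be $0$.

Put $x=y^2=x_1/x_2$ and $z=y+y^{-1}$. The coefficient of $x_3^{\lambda_3}$ in $P_\lambda$ is $(x_1x_2)^{(\lambda_1+\lambda_2)/2}p_{m,n}(z)$, where $p_{m,n}$ is monic, of degree $m$ and parity $m$. From (5.1),
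$$zp_{m,n}=p_{m+1,n}+b_{m,n}p_{m-1,n+1},\qquad p_{m,n}=p_{m,n+1}+c_{m,n}p_{m-2,n+2}. \tag{5.2}$$
Applying these two relations to $zp_{m,n}$ in either order, we find
$$b_{m,n+1}-b_{m,n}=c_{m+1,n}-c_{m,n},\qquad b_{m,n}c_{m-1,n+1}=c_{m,n}b_{m-2,n+2}. \tag{5.3}$$

Let $\sigma(f)=\frac12\int f(y+y^{-1})\,\omega(y^2)$. Let $p_m$ be the monic orthogonal polynomials for $\sigma$, and put $h_m=\sigma(p_m^2)$. Thus $zp_m=p_{m+1}+b_mp_{m-1}$, where $b_0=0$ and $b_m=h_m/h_{m-1}$. By Szegő's theorems [14, Ch. XII],
$$h_m\to1,\qquad y^mp_m(y+y^{-1})\to1/D(y^2)\quad(|y|<1).$$

Apply (2.2) along sequences on which each of $m,n$ is constant or tends to infinity. It follows that as $N\to\infty$, uniformly in $m$ and $n$,
$$b_{m,n}-b_m\to0,\qquad c_{m,n}\to0,\qquad h_{m,n}/h_mh_n\to1. \tag{5.4}$$
By (5.2), $p_{m,n}\to p_m$ as $n\to\infty$. For large $N$ the $b_{m,n}$ with $m\geq 1$ are positive, so the second equation in (5.3) gives
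$$c_{m,n}=\kappa_N\,b_{m,n}\,b_{m-1,n+1},\qquad\text{where }\kappa_N\to0. \tag{5.5}$$

We shall need the following standard fact (compare [6]).

**(5.6)** *If $b_m-1=O(\theta^m)$ for every $\theta>0$, then $(1-x)/D(x)$ is entire.*

Indeed, $\varphi_m=y^m(p_m-yp_{m-1})$ satisfies $\varphi_{m+1}-\varphi_m=(1-b_m)y^{m+1}p_{m-1}$. On any disc the polynomials $y^mp_m$ grow at most exponentially in $m$. So $\varphi_m$ converges to an entire function, which equals $(1-y^2)/D(y^2)$ for $|y|<1$. ∎

## §6

In §§6–9 we assume that $(1-x)/D(x)$ is *not* entire.

Let $H_s$ be the span of the $P_{m,n}$ with $m+2n=s$. The map $P_{m,n}\mapsto p_{m,n}$ identifies $H_s$ with the polynomials in $z$ of degree $\le s$ and parity $s$. The scalar product becomes a symmetric bilinear form $G_s$, and $G_s(f,g)\to\sigma(fg)$ as $s\to\infty$.

By (5.1), $X$ maps $H_s$ into $H_{s+1}\oplus H_{s-2}$, and $\bar X$ maps it into $H_{s+2}\oplus H_{s-1}$. By (5.2), the first components are multiplication by $z$ and the inclusion, respectively. Write the second components as $1+I_s$ and $z+J_s$. Then $I_s$ raises degrees by at most $2$, and $J_s$ by at most $1$. By (5.4), both tend to $0$ on each fixed polynomial.

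The relation $X\bar X=\bar XX$ gives
$$J_{s+1}z=zJ_s+I_{s+2}-I_s,\qquad(z+J_{s-2})(1+I_s)=(1+I_{s-1})(z+J_s). \tag{6.1}$$
Since $\bar X$ is the adjoint of $X$, we also have
$$G_s(f,g)=G_{s-2}(f,(1+I_s)g),\qquad G_s(zf,g)=G_{s-1}(f,(z+J_s)g). \tag{6.2}$$

We shall pass to the following *linear system*. Its unknowns are complex operators $I_s,J_s$ $(s\in\mathbb Z)$ on the polynomials of parity $s$, with $I_s$ preserving parity and $J_s$ reversing it.

(L1) $J_{s+1}z=zJ_s+I_{s+2}-I_s$, and $I_{s-1}z=zI_s+J_{s-2}-J_s$.

(L2) $\sigma(f\cdot I_sg)=\sigma(I_sf\cdot g)$, and $\sigma(f\cdot J_sg)=\sigma((I_sz-J_{s-1})f\cdot g)$.

(L3) $I_s$ raises degrees by at most $2$, and $J_s$ by at most $1$. If $\kappa_N=0$ for all large $N$, then $I_s$ does not raise degrees.

The solutions of period $2$ in $s$ are easily found. Combine the two parities into operators $I,J$ on $\mathbb C[z]$. By (L1) these commute with $z$, and then (L2) and (L3) force $I=2j$, $J=jz$ for a constant $j$. We call these solutions *trivial*.

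**Proposition (6.3).** *The linear system has a nonzero solution of one of the following forms, where $I,J$ are operators on $\mathbb C[z]$:*

(a) *$I_s=v^sI$ and $J_s=v^sJ$, where $q=v^2$ satisfies $0<|q|\le1$ and $q\ne1$;*

(b) *$I_s=2s+I$ and $J_s=sz+J$.*

*Proof.* We return to the operators in (6.1). For even $s$ write $J_s1=j_sz$ and $I_s1=i_s+k_sz^2$, and put
$$r_s=|j_{s+2}-j_s|+|1+i_s-(1+j_s)^2|+|k_s| .$$
Then $r_s\to0$. By (5.1), $1+j_{2n}=b_{n,0}$ and $k_{2n}=c_{n,0}$.

Suppose that $r_s$ decayed faster than every exponential. Then so would $b_{n,0}-1$ and $\kappa_n$. So would $b_n-b_{n,0}=\sum_{l\ge0}(c_{n+1,l}-c_{n,l})$, by (5.3) and (5.5). This contradicts (5.6). Hence $r_s\theta^{-s}$ is unbounded for some $\theta\in(0,1)$.

For even $t$, choose $s_0$ to maximize $r_s\theta^{\max(t-s,0)}$. Letting $t\to\infty$ so that $r_t\theta^{-t}\to\infty$, we obtain a sequence of values $s_0\to\infty$ such that $r=r_{s_0}>0$ and
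$$r_{s_0+l}\le r,\qquad r_{s_0-l}\le\theta^{-l}r\qquad(l\ge0).$$

Put $\beta=1+j_{s_0}$, $J'_s=z+J_s-\beta z$ and $I_s'=1+I_s-\beta^2$. The first equation in (6.1) holds for $I',J'$, and the second becomes
$$\beta^2(J'_{s-2}-J'_s)+\beta(zI'_s-I'_{s-1}z)=I'_{s-1}J'_s-J'_{s-2}I'_s. \tag{6.4}$$
From (6.2), $I'_s$ is symmetric for $G_{s-2}$, and
$$G_{s-1}(f,J_s'g)=G_{s-2}((I'_sz-\beta J'_{s-1})f,g). \tag{6.5}$$

Keep $s-s_0$ bounded. Then $\beta\to1$, and $I'_s,J'_s\to0$ on each fixed polynomial. For even $s$, both $I'_s1$ and $J'_s1$ are $O(r)$. Suppose inductively that $I'_sz^m$ and $J'_sz^m$ are $O(r)$ for all such $s$ of parity $m$. Then the right side of (6.4), applied to $z^m$, is $o(r)$. So (6.1) and (6.4) give the same bound for $z^{m+1}$.

Along a subsequence, therefore, $I'_{s_0+s}/r$ and $J'_{s_0+s}/r$ converge for all $s$ to a solution of (L1)–(L3). Keeping the letters $i,j,k$ for the limit, we have $j_0=0$ and
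$$|j_{s+2}-j_s|+|i_s-2j_s|+|k_s|\le1\qquad(s\ge0),$$
with equality at $s=0$. So this solution is nontrivial, and it is $O(s)$ as $s\to+\infty$.

By (L1), any solution is determined by the sequence $(i_s,j_s,k_s)$, $s$ even. The remaining conditions are linear recurrences with constant coefficients for this sequence. Thus the space of solutions is the dual of a finitely generated $\mathbb C[S^{\pm1}]$-module, where $S$ is the shift $s\mapsto s+2$.

If this module has positive rank, every nonzero number is an eigenvalue of $S$ on the solutions, and (a) holds. Otherwise the solution space is finite-dimensional. Our solution is then a sum of generalized eigenvectors of $S$, and its growth shows that their eigenvalues satisfy $|q|\le1$. If some $q\ne1$ occurs, we have (a). If not, then some solution is mapped by $S-1$ to a nonzero trivial solution, and after scaling this gives (b). ∎

## §7

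We now solve for $\omega$.

**Proposition (7.1).** *One of the following holds.*

(A) *$D(x)=(x;q)_\infty/(t_1x;q)_\infty(t_2x;q)_\infty$ for some complex $q,t_1,t_2$ with $0<|q|<1$, and $D$ is holomorphic on the closed unit disc.*

(B) *For $\varepsilon=0$ or $1$, the function $\omega(x)/|1-x|^{2\varepsilon}$ is invariant under a nontrivial rotation.*

(C) *$D(x)=(1-x)^ke^{\tau x}$, with $k,\tau$ real.*

*If $\kappa_N=0$ for all large $N$, then $t_1t_2=0$ in* (A), *and $\tau=0$ in* (C).

*Proof.* Suppose first that (6.3)(b) holds. Then (L1) says that $[z,J]=z^2-4$ and $[z,I]=0$. So
$$J=-(z^2-4)\frac d{dz}+jz,\qquad I=i+2\tau z^2$$
for some constants $i,j,\tau$. The second equation in (L2), with $g=1$, now gives
$$\sigma((z^2-4)f')=\sigma((c z-2\tau z^3)f) \tag{7.2}$$
for all $f$, where $c$ is a constant.

With $y=e^{i\vartheta}$, this is the distributional equation
$$-\frac d{d\vartheta}(2\omega\sin\vartheta)=(cz-2\tau z^3)\omega .$$
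Hence $c$ and $\tau$ are real. Integrating on $0<\vartheta<\pi$ gives $\omega=|1-x|^{2k}e^{\tau(x+1/x)}$. This is (C), and the last assertion follows from (L3).

Now suppose that (6.3)(a) holds. By (L1), $(1-v^{-2})J=zI-v^{-1}Iz$, so that $I\ne0$. Moreover $L=I$ satisfies the relation, of Askey–Wilson type,
$$z^2L-(v+v^{-1})zLz+Lz^2+(v-v^{-1})^2L=0. \tag{7.3}$$
Write $f[y]$ for $f(y+y^{-1})$. A solution of (7.3) is determined by $L1$ and $Lz$, and is therefore given by
$$Lf=a(y)f[vy]+a(y^{-1})f[v/y],\qquad a(y)=\frac{Lz-z[y/v]\,L1}{(v-v^{-1})(y-y^{-1})}. \tag{7.4}$$
For $L=I$, the coefficient $a$ is a function of $x=y^2$, which we write as $a(x)$. It has the form $\pi(x)/(1-x)$, where $\pi$ is a combination of $x^{-1},1,x,x^2$.

The operator $J$ has the same form, with coefficient $y^{-1}a$. Since $J$ raises degrees by at most $1$, the term $x^{-1}$ is absent. So $\pi$ is a nonzero polynomial of degree $\le2$, and $I$ raises degrees if $\deg\pi=2$.

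For a Laurent polynomial $\phi$ in $x$, put
$$\Lambda(\phi)=\tfrac12\int\big(a(x)\phi(x)+a(x^{-1})\phi(x^{-1})\big)\,\omega(x).$$
Then $\Lambda(x^l)=O(|l|)$. So $\Lambda$ is a distribution on the circle, and $(1-x)\Lambda=\pi\omega$.

For $f,g$ of the same parity, $\sigma(g\cdot If)=\Lambda(g[y]f[vy])$. These products span the Laurent polynomials in $x$. The substitution $y\mapsto1/vy$ interchanges $z[y]$ and $z[vy]$. So the symmetry of $I$ means that $\Lambda$ is invariant under $x\mapsto1/qx$:
$$\Lambda(x^{-l})=q^l\Lambda(x^l). \tag{7.5}$$

*The case $|q|=1$.* By (7.5), the rational function $\rho(x)=a(x)/a(1/qx)$ equals $\omega(qx)/\omega(x)$ almost everywhere. So it is positive almost everywhere on the circle.

Its orders at $0$ and $\infty$ are $\pm(\operatorname{ord}_0\pi+\deg\pi-1)$. They must be equal, because $\rho$ is real on the circle. Hence $\pi$ is proportional to $1-tx$ with $t\ne0$, and
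$$\rho(x)=\frac{(1-tx)(1-1/qx)}{(1-x)(1-t/qx)} .$$
Positivity forbids a simple pole at $x=1$, so $t=1$ or $t=q$. Accordingly $\rho=1$ or $\rho=|1-qx|^2/|1-x|^2$, and (B) holds.

*The case $|q|<1$.* By (7.5), the Fourier coefficients of $\pi\omega$ decay exponentially at $+\infty$. Since $\omega$ is even, those of $\pi(x)\pi(x^{-1})\omega(x)$ decay exponentially in both directions. As $\omega$ is integrable, it is real-analytic. Thus $D$ is holomorphic on the closed disc, and $\omega=D(x)D(x^{-1})$.

As $l\to+\infty$ we have $\Lambda(x^{-l})\to\frac12\pi(1)\omega(1)$, by the usual property of the Dirichlet kernel. So $\pi(1)D(1)=0$, and $\Lambda$ is the analytic function $a\omega$. By (7.5), it extends to the annulus $1\le|x|\le|q|^{-1}$, and is invariant there under $x\mapsto1/qx$.

Consider
$$B(x)=\frac{\Lambda(x)}{D(1/x)D(qx)}=\frac{a(x)D(x)}{D(qx)} .$$
The second expression is holomorphic in $|x|\le1$. The first is holomorphic inside the annulus, and is invariant under $x\mapsto1/qx$. So $B$ extends holomorphically to the whole Riemann sphere, and is a nonzero constant. After scaling $a$, we have
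$$D(qx)/D(x)=a(x)=(1-t_1x)(1-t_2x)/(1-x). \tag{7.6}$$
This gives (A), and the last assertion again follows from (L3). ∎

## §8

**Proposition (8.1).** *If $t_1t_2\ne0$ in* (A), *or $\tau\ne0$ in* (C), *then $\kappa_N=0$ for all large $N$.*

In view of the last assertion of (7.1), these cases therefore do not occur.

*Proof.* Throughout the proof, identities are asserted for polynomials of bounded degree and for all large $N$.

Put $p^N_m=p_{m,N-m}$, and define a linear form $\sigma_N$ by $\sigma_N(p_m^N)=\delta_{m0}$. Then $\sigma_N\to\sigma/h_0$. By (5.2) and (5.5),
$$zp^N_m=p^{N+1}_{m+1}+\mathcal Bp^N_m,\qquad p^N_m=p^{N+1}_m+\kappa_N\mathcal B^2p^N_m,$$
where $\mathcal Bp^N_m=b_{m,N-m}\,p^N_{m-1}$.

It follows that for fixed $N$ the $p^N_m$ satisfy a three-term recurrence, and so are orthogonal for $\sigma_N$. It also follows that $z^2p^N_m-\mathcal B^2p^N_m$ lies in the span of $p^{N+1}_m$ and $p^{N+1}_{m+2}$, and hence so does $(1-\kappa_Nz^2)p^N_m$. Therefore
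$$\sigma_N(f)\propto\sigma_{N+1}((1-\kappa_Nz^2)f), \tag{8.2}$$
where $\propto$ means equality up to a nonzero factor depending only on $N$.

In each of the two cases we shall find an operator $L$ and a sign $e=\pm1$ such that
$$Lp^N_m\in\operatorname{span}\{p^{N+e+j}_{m-3+2j}:0\le j\le4\}. \tag{8.3}$$
Granted this, (8.2) shows that $\sigma_{N+e}(g\cdot Lp^N_m)=0$ when $\deg g<m-3$. So there are operators $L_N^*$, raising degrees by at most $3$, such that
$$\sigma_{N+e}(g\cdot Lf)=\sigma_N(f\cdot L_N^*g).$$
They converge to the adjoint $L^*$ of $L$ for $\sigma$. Comparing $N$ and $N+1$ by means of (8.2), we obtain
$$(1-\kappa_Nz^2)\,L^*_N\propto L^*_{N+1}\,(1-\kappa_{N+e}z^2). \tag{8.4}$$

*Case* (A). Following Macdonald [11, §5], put
$$E_r=\sum_ix_i^r\prod_{j\ne i}a(x_i/x_j)\,T_i\qquad(r=\pm2),$$
where $T_i$ replaces $x_i$ by $qx_i$. These operators preserve the symmetric Laurent polynomials.

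Let $\Delta^+=\prod_{i<j}D(x_i/x_j)$, and let $(f,g)$ be the bilinear extension of the real scalar product. By (7.6),
$$(E_rf,g)=\tfrac12\int x_1^r\,T_1(\Delta^+f)(x)\,(\Delta^+g)(x^{-1}).$$
Expanding in Fourier series gives $(f,E_{-r}g)=q^r(E_rf,g)$.

We have $a(0)=1$, and $a(x)\sim-t_1t_2x$ at $\infty$. So $E_{-2}$ does not raise the largest exponent, while $E_2$ raises it by at most $4$ and lowers the smallest by at most $1$. By (M), $E_2P_\lambda$ is a combination of $P_\mu$ with $\lambda_1\le\mu_1\le\lambda_1+4$ and $\mu_3\ge\lambda_3-1$. Taking the coefficient of $x_3^{\lambda_3-1}$ gives (8.3), with $e=1$ and
$$Lf=y^3a(x)f[vy]+y^{-3}a(x^{-1})f[v/y].$$

This operator satisfies (7.3), and hence so does $L_N^*$. By (7.4), the coefficient of $g[vy]$ in $L^*_Ng$ is $y^{-3}\pi_N(x)/(1-x)$, where $\pi_N$ is a polynomial of degree $\le4$. The invariance of $\Lambda$ shows that the corresponding coefficient in $L^*$ is $v^{-3}y^{-3}a(x)$. So
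$$\pi_N\to\pi_\infty=v^{-3}(1-t_1x)(1-t_2x).$$

Write $\kappa_N=u_N/(1+u_N)^2$, with $u_N\to0$. Then (8.4) becomes
$$\pi_N(x)(x-u_N)(1-u_Nx)\propto\pi_{N+1}(x)(qx-u_{N+1})(1-qu_{N+1}x).$$
For large $N$, the $\pi_N$ have no zeros in a fixed neighbourhood of $0$. Hence $u_{N+1}=qu_N$.

The same equation now shows that $\pi_N(x)(1-u_Nx)(1-qu_Nx)$ is independent of $N$, up to a scalar. It is therefore proportional to $\pi_\infty$. If $u_N\ne0$, then $\pi_\infty(1/u_N)=0$, which is impossible for large $N$.

*Case* (C). Let $\partial=\sum x_i^2\,\partial/\partial x_i$. Then $\partial\Delta=\Theta\Delta$, where
$$\Theta=(2k-3\tau)X+\tau\bar X\sum x_i^2 .$$
We may integrate by parts. Indeed, $V=\prod_{i<j}|x_i-x_j|^2$ satisfies $\partial V=2XV$, so smooth cut-offs $\chi(V/\epsilon)$ produce no boundary terms as $\epsilon\to0$.

Thus the adjoint of $\partial$ is $\sum\partial/\partial x_i-\bar X-\bar\Theta$, which raises the largest exponent by at most $1$. By (M), $\partial P_\lambda$ is a combination of $P_\mu$ with $|\mu_1-\lambda_1|\le1$ and $\mu_3\ge\lambda_3$.

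On the coefficient of $x_3^{\lambda_3}$, the operator $2\partial$ acts as $(z^2-4)\,d/dz+(\lambda_1+\lambda_2)z$. Multiplication by $z$ satisfies (8.3) with $e=-1$, by (5.2). So (8.3) holds with $e=-1$ and $L=(z^2-4)\,d/dz$.

Since $[L,z]=z^2-4$, we find from (8.2) that
$$L_N^*=c_N(z^2-4)(1-\kappa_{N-1}z^2)\frac d{dz}+s_N(z),$$
where $c_N$ is a constant and $\deg s_N\le3$. By (7.2), $s_N\to cz-2\tau z^3$. As $\tau\ne0$, the zeros of $s_N$ remain bounded.

Apply (8.4) to the polynomial $1$. It shows that $1-\kappa_Nz^2$ divides $s_{N+1}(z)(1-\kappa_{N-1}z^2)$. So for large $N$, either $\kappa_N=0$ or $\kappa_N=\kappa_{N-1}$. From some point on, therefore, the nonzero $\kappa_N$ are all equal. Since $\kappa_N\to0$, there are only finitely many of them. ∎

In case (C) we now have (3.1)(ii), with $d=1$.

In case (A) we have $D=(x;q)_\infty/(tx;q)_\infty$. Holomorphy on the closed disc forces $|t|<1$ or $t=1$. If $t=1$ or $t=q$, then $D$ is $1$ or $1-x$. Otherwise $1/q$ is the only zero of $D$ of modulus $|q|^{-1}$. Since $D$ has real coefficients, $q$ is real. Then so is $t$, because $D'(0)=(t-1)/(1-q)$. This is (3.1)(i).

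## §9

Next we treat case (B). The function $\omega_0=\omega/|1-x|^{2\varepsilon}$ is even. It is integrable, by its rotational symmetry. Let $\gamma_1,\gamma_2,\dots\in(-1,1)$ be its Verblunsky coefficients, and put $\gamma_0=-1$. We use the following facts from [13, §§1.6, 13.1, 13.2].

The $\gamma_m$ determine $\omega_0$ up to a scalar. Substituting $x^d$ for $x$ in a weight moves $\gamma_j$ to position $jd$, with zeros elsewhere. The weight $|1-x|^{2k}$, for $k>-\frac12$, has $\gamma_j=-k/(j+k)$. Finally, the Geronimus relations give
$$b_m=(1-\gamma_{m-1})(1+\gamma_m)\quad(\varepsilon=0,\ m\ge1),\qquad b_m=(1+\gamma_m)(1-\gamma_{m+1})\quad(\varepsilon=1).$$

By (5.6), infinitely many $\gamma_m$ are nonzero. Let $d$ be the greatest common divisor of their indices. Then $d\ge2$, and $\omega_0$ is a function of $x^d$. Put
$$a_j=(-1)^{1+\varepsilon}\gamma_{jd},\qquad\beta_M=b_{M-\varepsilon}-1\quad(M\ge\varepsilon).$$
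Then $a_0=\pm1$ and $a_j\to0$, and
$$\beta_{jd}=-a_j,\qquad\beta_{jd+1}=a_j,\qquad\beta_M=0\ \text{ otherwise}.$$

Let $e_\mu$ be $m_\mu$ if $\varepsilon=0$, and the Schur polynomial if $\varepsilon=1$. Then $\langle e_\lambda,e_\mu\rangle=0$ unless $\lambda+\varepsilon(2,1,0)$ and $\mu+\varepsilon(2,1,0)$ are congruent modulo $d$, up to a permutation. Hence only such $e_\mu$ occur in $P_\lambda$.

In particular, the coefficient $u_{m,n}$ of $e_{\lambda+(-1,1,0)}$ in $P_\lambda$ vanishes unless $m+\varepsilon\equiv1\pmod d$. By (5.2), $c_{m,n}=u_{m,n}-u_{m,n+1}$. Taking $m=2$ or $3$ in (5.5), we conclude that $\kappa_N=0$ for large $N$.

For large $N$, therefore, $b_{m,n}=b_m$, by (5.3) and (5.4). Adjointness in (5.1) gives $b_mh_{m-1,n+1}=b_{n+1}h_{m,n}$. So $h_{m,n}=K_Nh_mh_n$, where $K_N\to1$. Put $f_{N+2\varepsilon}=K_N/K_{N-1}-1$, and compare the coefficients of $P_{m,n}$ in $X\bar XP_{m,n}=\bar XXP_{m,n}$. With $M=m+\varepsilon$ and $M'=n+\varepsilon$, we get
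$$f_{M+M'+1}(\beta_{M+1}-\beta_{M'+1})-f_{M+M'}(\beta_M-\beta_{M'})+\beta_M\beta_{M'+1}-\beta_{M'}\beta_{M+1}=0 \tag{9.1}$$
whenever $M+M'$ is large. This is a discrete relative of the functional equation of Bruschi and Calogero [2].

Take $(M,M')=(jd,ld)$, with $j\ge1$ fixed, $a_j\ne0$ and $l$ large. This gives $f_{id+1}=-f_{id}$ for all large $i$. Call this common value $g_i$, and put
$$F(j,l)=g_{j+l}(a_j+a_l)-a_ja_l .$$
If $d\ge3$, then (9.1) at $(jd+1,ld-1)$ says that $F(j,l)=0$ for $l\ge1$. If $d=2$, then (9.1) at $(2j,2l+1)$ says that $F(j,l)=F(j,l+1)$ for $j\ge1$. Letting $l\to\infty$, we again get $F(j,l)=0$. Since $F$ is symmetric, in both cases
$$g_{j+l}(a_j+a_l)=a_ja_l\qquad(j,l\ge0,\ j+l\text{ large}). \tag{9.2}$$

The case $j=0$ shows that, for large $i$, $g_i=0$ if and only if $a_i=0$. So if $a_j\ne0$ and $l$ is large, then $a_l\ne0$ if and only if $a_{l+j}\ne0$. The indices $j$ with $a_j\neq0$ are infinite in number and have greatest common divisor $1$. Hence $a_l\ne0$ for all large $l$, and then (9.2) shows that no $a_j$ vanishes.

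Thus $1/a_j+1/a_l$ depends only on $j+l$, when this is large. It follows that $1/a_{j+1}-1/a_j$ is constant, and the constant is nonzero because $a_j\to0$. Hence $\gamma_{jd}=-k/(j+k)$ for some real $k$, and $k>-\frac12$ because $|\gamma_d|<1$. So $\omega_0=|1-x^d|^{2k}$, which is (3.1)(ii).

## §10

To complete the proof of (3.2), suppose that $\varphi=(1-x)/D$ is entire. Since $\omega$ is integrable, the only possible zero of $\varphi$ in the closed disc is a simple zero at $1$. So we may write $D=(1-x)^\varepsilon/\psi$, where $\varepsilon\in\{0,1\}$ and $\psi=\sum a_ix^i$ is entire and has no zeros in $|x|\le1$. We have to show that $\deg\psi\le1+\varepsilon$.

Let $e_\mu$ be as in §9. The norm of $\sum F_\mu e_\mu$ is comparable to $(\sum|F_\mu|^2)^{1/2}$, with constants depending only on $\psi$.

For $n\ge0$, let $F=\Phi(x_3^{-n})=\sum F_\mu e_\mu$, with $\xi$ as in (3.4). By (2.1), $F$ is orthogonal to all $P_\mu$ with $\mu_3>-n$. Write $F=F_0+F_1+F_2$, where $F_0$ contains the terms with $\mu_1\le0$, and $F_1$ contains those with $\mu_1=1$ and $\mu_3>-n$.

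Expand $F_1$ in the $P_\mu$, and let $F_1'$ be the part with $\mu_1=1$. It is orthogonal to $F$. By (M), it is also orthogonal to $F_0$ and to $F_1-F_1'$. Hence
$$\|F'_1\|^2=-\langle F_2,F_1'\rangle,$$
and so $\|F_1'\|\le\|F_2\|$. Since $F_1$ and $F_1'$ have the same coefficients of $e_\mu$ for $\mu_1=1$, we conclude that
$$\|F_1\|\le\mathrm{const}\cdot\|F_2\|, \tag{10.1}$$
uniformly in $n$.

Multiply $F$ by the $\varepsilon$th power of the Vandermonde determinant. Up to sign, the result is the sum of
$$(x_1x_2)^\varepsilon(x_1-x_2)^\varepsilon\,x_3^{-n}\,\psi(x_3/x_1)\psi(x_3/x_2)$$
and its cyclic permutations. Only the displayed term contains powers of $x_3$ higher than $2\varepsilon$. So for $\mu_1=l-n-2\varepsilon\ge1$, the $F_\mu$ are, up to sign and bounded multiplicity, the coefficients of
$$\Psi_l=(x_1-x_2)^\varepsilon\sum_{i+j=l}a_ia_jx_1^{-i}x_2^{-j}.$$
When $\mu_1=1$, those with $\mu_3\le-n$ involve only products with $\max(i,j)\ge l-1-\varepsilon$.

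Let $S_l$ be the sum of the squares of the coefficients of $\Psi_l$. Then (10.1) gives
$$S_l\le\mathrm{const}\cdot\Big(\sum_{l'>l}S_{l'}+\sum_{i=l-1-\varepsilon}^{l}a_i^2\Big)$$
for $l\ge1+2\varepsilon$. For smaller $l$ this is trivial, since $a_0=1$.

Put $S(\rho)=\sum S_l\rho^l$ and $U(\rho)=\sum a_i^2\rho^i$. Multiplying by $\rho^l$ and summing, we find that
$$S(\rho)\le\mathrm{const}\cdot\rho^{1+\varepsilon}U(\rho)$$
for large $\rho$. On the other hand, for every $k$,
$$S(\rho)=\iint|x_1-x_2|^{2\varepsilon}\,|\psi(\sqrt\rho\,x_1)\psi(\sqrt\rho\,x_2)|^2\ge\frac{a_k^2\rho^k}{k+1}\,U(\rho).$$
To see this, fix $x_2$, and apply the Cauchy–Schwarz inequality to the first $k+1$ Taylor coefficients of $(1-x_1/x_2)^\varepsilon\psi(\sqrt\rho\,x_1)$.

Hence $a_k=0$ for $k>1+\varepsilon$. This proves (3.2). ∎

Finally we prove (3.3). In four variables take $\xi(\lambda)=\lambda_1+\lambda_2+\lambda_3-3\lambda_4$, and let
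$$F=\Phi(x_4^{-2})=\sum_ix_i^{-2}\prod_{j\ne i}\frac{\varphi(x_i/x_j)}{1-x_i/x_j}.$$
This is a symmetric Laurent polynomial. Let $\mu=(1,-1,-1,-1)$, and let $c\neq0$ be the leading coefficient of $\varphi$. Letting $x_1\to\infty$, we see that $F$ is $-c^3m_\mu$ plus terms with no positive exponent. Property (M) would therefore give
$$\langle F,P_\mu\rangle=-c^3\|P_\mu\|^2\ne0 .$$
But all exponents in $P_\mu$ exceed $-2$, so $\langle F,P_\mu\rangle=0$ by (2.1). This proves (3.3), and with it Theorem (3.1). ∎

## §11

We end with the limits of these results.

(i) The hypothesis on $\log\Delta$ cannot simply be omitted. In type $A_2$, choose $\Delta$ so that the image of the measure $\Delta\,dx$ under $X$ is a rotation-invariant measure on a small disc about $0$. The orthogonal polynomials then have the form
$$X^m\bar X^n+\sum_{j\ge1}c_jX^{m-j}\bar X^{n-j},$$
and these are triangular. So (M) holds for a family depending on an arbitrary function. These $\Delta$ vanish on open sets. We do not know whether positivity almost everywhere would suffice in (3.1).

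(ii) When $R$ is not simply laced, (2.4) still holds. Together with (3.2), it shows that $\omega_\alpha=|D|^2$, with $D$ as in (3.1)(i), (ii) or (iii), for all roots of $F_4$, and for the roots $e_i\pm e_j$ of $B_n$, $C_n$ and $BC_n$ when $n\ge3$. For $n\ge4$, only (i) and (ii) can occur for these roots, by (3.3).

We have not determined the remaining factors, nor the relations between the factors of different orbits. In type $BC_n$ the answer must include Koornwinder's weight functions [10]. It must also include the products $\prod_i\omega(x_i)$ with $\omega$ an arbitrary even weight.

## References

[1] W. Al-Salam, W. R. Allaway and R. Askey, Sieved ultraspherical polynomials, *Trans. Amer. Math. Soc.* 284 (1984).

[2] M. Bruschi and F. Calogero, The Lax representation for an integrable class of relativistic dynamical systems, *Comm. Math. Phys.* 109 (1987).

[3] J. F. van Diejen, Scattering theory of discrete (pseudo) Laplacians on a Weyl chamber, *Amer. J. Math.* 127 (2005); arXiv:math-ph/0412097.

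[4] J. F. van Diejen, A. C. de la Maza and S. Ryom-Hansen, Bernstein–Szegő polynomials associated with root systems, *Bull. London Math. Soc.* 39 (2007); arXiv:0704.3650.

[5] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[6] J. S. Geronimo and K. M. Case, Scattering theory and polynomials orthogonal on the real line, *Trans. Amer. Math. Soc.* 258 (1980).

[7] G. J. Heckman and E. M. Opdam, Root systems and hypergeometric functions I; G. J. Heckman, II, *Compositio Math.* 64 (1987).

[8] H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, *Acta Math.* 99 (1958).

[9] S. V. Kerov, Generalized Hall–Littlewood symmetric functions and orthogonal polynomials, *Adv. Soviet Math.* 9 (1992).

[10] T. H. Koornwinder, Askey–Wilson polynomials for root systems of type $BC$, *Contemp. Math.* 138 (1992).

[11] I. G. Macdonald, Orthogonal polynomials associated with root systems, *Sém. Lothar. Combin.* 45 (2000), B45a.

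[12] S. N. M. Ruijsenaars, Factorized weight functions vs. factorized scattering, *Comm. Math. Phys.* 228 (2002).

[13] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2, Amer. Math. Soc., 2005.

[14] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[15] D. Uglov, Yangian Gelfand–Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero–Sutherland model, *Comm. Math. Phys.* 191 (1998); arXiv:hep-th/9702020.
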